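\documentclass{lipics-v2021}
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand{\Z}{\mathbb{Z}}
\nolinenumbers
\hideLIPIcs

\title{A Tight Bound on Extra Modules for Cubic Modular Robots with Realistic Movement Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Tight Bound on Extra Modules for Cubic Modular Robots}

\begin{document}
\maketitle

\begin{abstract}
In the $2$-accessible sliding-cubes model, a module may slide only inside an otherwise empty $2\times2\times2$ cube that can be reached from outside. The MIT--NASA Space Robots Team showed that $O(n)$ extra modules suffice to take apart any polycube of $n$ modules. They asked for the right number and suggested that it might be constant.

We show that, when the extra modules are supplied from outside the bounding box, the right number is $\Theta(\sqrt n)$. First, a line of $O(\sqrt n)$ extra modules lets us reconfigure any polycube into a line with polynomially many slides. Second, some polycubes need $\Omega(\sqrt n)$ extra modules, however these are arranged outside the box. A variant of the second construction shows that $2$-loose sliding without extra modules is not universal, which answers another question of the same authors.
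\end{abstract}

\section{Introduction}

A modular robot is a connected set of identical units that changes shape by moving one unit at a time. The basic algorithmic question is whether every shape can be turned into every other shape of the same size. The answer depends on how much room a unit needs in order to move. When it is negative, one asks how many additional units make it positive.

\subparagraph{Sliding cubes.}
If a module needs only the cells it passes through, then $O(n^2)$ slides always suffice, both in the plane~\cite{DP} and in space~\cite{Abel,Kost}. Later algorithms are input-sensitive~\cite{AKS} or parallel~\cite{Par}. Moves inside the structure cannot be avoided: Miltzow et al.~\cite{Hide} found a polycube in which no module on the outside can move.

\subparagraph{Extra modules.}
For pivoting squares, five extra modules restore universality~\cite{Musk}. For physical cubes, which need clearance and must be reachable by a robot, the MIT--NASA Space Robots Team~\cite{Team} introduced $k$-loose and $k$-accessible slides. They proved that $O(n)$ extra modules make $2$-accessible sliding universal, and that no number of extra modules helps for $k=3$. Their main open question is how many extra modules are needed. We know of no published improvement on their linear bound.

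\subsection{Our Model}

We use the model of~\cite{Team}. Cells are points of $\Z^3$, and $e_1,e_2,e_3$ are the unit vectors. Two cells are adjacent if they share a face. A \defn{configuration} is a finite connected set of cells, each holding a module.

\subparagraph{Slides.}
A \defn{straight slide} takes a module from $c$ to an adjacent empty cell $c'$, along two modules $c+e$ and $c'+e$. A \defn{corner slide} around a module $u$ takes it from $u+e$ through $u+e+e'$ to $u+e'$, where $e,e'$ are perpendicular unit vectors. As usual, the other modules must stay connected during a slide.

A \defn{$2$-cube} is a $2\times2\times2$ set of cells. A slide is \defn{$2$-loose} if the module travels inside a $2$-cube that contains no other module. Each unit step of the module starts and ends in this cube, and between steps the cube may itself take unit steps. The slide is \defn{$2$-accessible} if the cube can also be moved to infinity by unit steps without covering another module. Both kinds of slide are reversible.

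\subparagraph{Supplying extra modules.}
The extra modules start outside the bounding box of the polycube. In the direction of assembly, this says that the scaffolding must in the end be cleared out of the product. A line standing on a top-most module is one such arrangement.

\subsection{Our Results}

\begin{enumerate}
\item A line of $O(\sqrt n)$ extra modules, attached to any module on the boundary of the bounding box, suffices to reconfigure any polycube into a line by $2$-accessible slides [Section~\ref{sec:upper}]. By reversibility, it suffices for reconfiguring between any two polycubes of equal size.
\item Some polycubes need $\Omega(\sqrt n)$ extra modules, in any arrangement outside the bounding box [Section~\ref{sec:lower}]. If accessibility is dropped, $\Omega(n^{1/3})$ are still needed.
\end{enumerate}

The bounds match because of one phenomenon. A sliding module cannot make first contact with a flat face: it needs support from the side, and that support would already touch the face. A flat region of area $n$ thus acts as a moat of width $\sqrt n$. This obstruction is specific to sliding, and the lower bound does not cover extra modules planted inside the bounding box.

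We borrow several ideas. Lemma~\ref{lem:fill} is a local version of the sweep of~\cite{Team}, and uses their slope and their two cases. Our schedule combines reversible pebbling~\cite{Bennett} with separators~\cite{LT}. Lemma~\ref{lem:gain} uses the strip construction of Few~\cite{Few}. The lower bound hides leaves, as in~\cite{Hide}.

\section{Universality with $O(\sqrt n)$ Extra Modules: Local Reprinting}
\label{sec:upper}

Let $T$ be the polycube, and let the line be attached to $b\in T$. Choose coordinates so that the line points in direction $-e_1$, the set $T$ lies in the half-space $x\ge b_x$, and $b_y\equiv b_z\equiv10\pmod{20}$. The \defn{level} of a cell is $f(x,y,z)=x+3y+3z$, and ``higher'' refers to levels.

The algorithm works in phases. Each phase replaces $T$ by a smaller polycube that contains $b$ and lies in the same half-space, and adds the saved modules to the line. To do so, it finds the highest place where $T$ wastes modules. Above that place, $T$ is sparse. We dig down to it by converting the modules in our way into a frame of thin wires, and we restore them when the frame is no longer needed. Modules are brought to each work site by a wire that crawls over the structure.

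Write $Q(c,r)$ for the cube of cells at $L_\infty$-distance at most $r$ from $c$. We use constants
\[
\sigma=10^7,\quad a=5\sigma,\quad \lambda,\quad R,\quad \kappa,\quad s,\quad R_1,\quad M,
\]
where each of the last six is large enough in terms of those before it. Let $N$ be the total number of modules, and let $L$ be the least multiple of $a$ with $L\ge M\sqrt N$. We will need $O(L)$ extra modules.

The first $10R_1$ or so modules of the line form the \defn{stub}, which we count as part of the structure. Choose its length so that the next cell $b'$ has all coordinates $10\bmod 20$. The modules from $b'$ onward are \defn{spare}. Below, $S$ denotes a configuration without its spare modules. It may be altered near $b$, but within distance $5R_1$ of the plane $x=b'_x$ it always consists of the stub alone, and no work is done there. Two such configurations are \defn{equivalent} if one can be reconfigured into the other, with the spare line absorbing the difference in size.

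We check looseness as follows.

\begin{observation}
Fix a sign for each axis, called the \defn{orientation}. Suppose that, for each cell $c$ through which a sliding module passes, the $2$-cube extending from $c$ in these three directions contains no other module. Then the slide is $2$-loose.
\end{observation}

We also use two known facts on boundaries.

\begin{lemma}[Deuschel--Pisztora and Kesten; see~\cite{Timar}]\label{lem:boundary}
Let $C\subset\Z^3$ be finite and connected.
\begin{enumerate}
\item For each component $\Omega$ of the complement of $C$, the cells of $\Omega$ adjacent to $C$ are connected when cells sharing a vertex count as neighbors.
\item If the complement is connected, then the cells outside $C$ that share a vertex with $C$ form a connected set.
\end{enumerate}
\end{lemma}

\subsection{Wires and Feet}

A \defn{wire} is a union of axis-parallel segments of length at least $10$, any two of which either share only an endpoint or are at distance at least $10$.

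\begin{lemma}\label{lem:wire}
Suppose that no other modules are near a wire. A module touching the wire can travel along it by $2$-loose slides. Modules arriving in this way can
\begin{enumerate}
\item grow a new segment from an endpoint into empty space, one cell at a time; and
\item grow two perpendicular segments toward a common endpoint that belongs to no third segment, placing that endpoint last.
\end{enumerate}
\end{lemma}
\begin{proof}
Put an endpoint of the current segment at the origin, and let the segment point along $e_1$. The module travels through the cells $(t,1,0)$ with $t\ge1$. Its cubes can be chosen with $x,y\ge1$, so they miss every segment ending at the origin. At $(1,1,0)$ it touches the segment in direction $e_2$, if there is one, and can continue along it. If there is none, it can slide straight past the origin. In the middle of a segment it changes sides by corner slides.

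To lengthen a segment, it makes a corner slide around the last cell present. The one exception is the first cell $(1,0,0)$ when a perpendicular segment is present. That cell is reached by sliding along the perpendicular segment. For item~2, travel on a side perpendicular to both segments, and orient the cubes away from the other segment.
\end{proof}

Let $O\supseteq S$ be a finite set of \defn{obstacles}. The \defn{track graph} $G$ has as vertices the points of $10\Z^3$ that lie on axis-parallel lines of $20\Z^3$ and have Euclidean distance at least $1000$ from $O$. Its edges join consecutive points on these lines. An axis-parallel line whose two fixed coordinates are $10\bmod20$ is \defn{private}. Private lines avoid $G$, and the spare modules lie on one.

Except for short pieces next to obstacles, all our wires run along lines of $10\Z^3$. So they never block a $2$-cube that follows a path of $G$ shifted by $(5,5,5)$. Every wire that we travel along leads to the unbounded component of $G$, and a $2$-cube can follow it there. Hence the slides along wires will all be $2$-accessible.

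Next we attach wires to the structure. Call the $26$ rays spanned by nonzero vectors of $\{-1,0,1\}^3$ \defn{special}. A cell $g$ is \defn{generic} if it has a nearest obstacle $u$, in Euclidean distance, such that $g-u$ has length at least $10^5$ and is at distance at least $100$ from every special ray.

\begin{lemma}\label{lem:foot}
Let $g$ be generic, with nearest obstacle $u$. Modules arriving at a suitable vertex $d$ of $G$ can build a path from $d$ to a neighbor of $u$. The path stays within distance $2100$ of $u$ and meets $G$ only at $d$. Moreover, $G$ has a path of length $O(|g-u|)$ from $d$ to the vertices nearest $g$.
\end{lemma}

We call this path a \defn{foot} and $d$ its \defn{dock}.

\begin{proof}
Let $v=g-u$. Permute and reflect the axes so that $v_1\ge v_2,v_3\ge0$. If each of $v_2,v_3$ were within $50$ of $0$ or of $v_1$, then $v$ would be within $100$ of a special ray. So we may assume $50\le v_2\le v_1-50$. The open ball of radius $|v|$ around $g$ has no obstacles, and it contains $u+\delta$ whenever
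\begin{equation}\label{eq:ball}
2\,\delta\cdot v>|\delta|^2 .
\end{equation}

In coordinates relative to $u$, the foot runs from $(1,0,0)$ to $(1,1,0)$ and on to $(100,1,0)$. It then follows $e_2$ and $e_3$, each for between $10$ and $29$ steps, to reach a private line. It follows that line until $2000\le\delta_1<2020$ and the absolute first coordinate is $10\bmod20$. Finally it takes $10$ steps along $e_2$ and $10$ along $e_3$, ending at $d$.

The point $d$ lies on a line of $20\Z^3$. Its depth in the ball is at least $(2\delta\cdot v-|\delta|^2)/(2|v|)>1100$, because $v_1\ge|v|/\sqrt3$. So $d$ is a vertex of $G$, and a path of $G$ follows the segment from $d$ to $g$.

Build the foot from $d$ by Lemma~\ref{lem:wire}. On the last long segment, let the modules travel on its $+e_3$ side, with orientation $(-,+,+)$. Place $(1,0,0)$ by a corner slide from $(1,1,1)$ around $(1,1,0)$, with orientation $(+,-,+)$.

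Consider a cell $u+\delta$ used by these slides. If $\delta_1\le7$, then $|\delta|^2<100$ and $\delta\cdot v\ge\min(v_2,v_1-v_2)\ge50$. Otherwise $7<\delta_1\le2030$ and $-3\le\delta_2,\delta_3\le45$, so $\delta\cdot v\ge(\delta_1-6)v_1$. In both cases \eqref{eq:ball} holds, so the cell is not an obstacle.
\end{proof}

\subsection{Reaching a Work Site}

Fix a \defn{work zone} $B=Q(p,2R)$ that meets $S$, and assume $O\setminus S\subseteq B$. The obstacles outside $S$ are cells reserved for the work. We want to bring spare modules to a vertex $q$ of $G$.

The \defn{base wire} runs from $b'$ for $2000$ steps along $e_2$, then $10$ along $e_3$, and then $10$ along $e_1$. It ends at a vertex of $G$, the \defn{base dock}. The \defn{terminals} are $q$, the base dock, and the docks of all generic cells. We fix one foot for each dock of the last kind. A vertex is \defn{supported} if its distance in $G$ from some terminal is at most $D$, where $D$ is a large absolute constant times $L$.

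\begin{lemma}\label{lem:crawl}
Suppose that a path of supported vertices joins the base dock to $q$. Then $O(L)$ spare modules, or any larger number, can be turned into a wire that ends at $q$. This wire is attached to $S$ only at $b'$ or by a foot at distance more than $10^4$ from $B$. Its rear end can send any constant number of modules to $q$. The wire depends only on $O$, $B$, $q$, and the number of spare modules.
\end{lemma}
\begin{proof}
The \defn{route} consists of the spare line, the base wire, and a shortest supported path from the base dock to $q$. The spare modules will occupy an interval of the route, together with at most two side branches. The interval advances when its rear module slides to the front.

Assign each supported vertex to its nearest terminal, breaking ties by a fixed order. Every vertex on a shortest path from a vertex to its terminal is supported and has the same terminal. So such paths to different terminals are disjoint. Since the supported path in the route is shortest, at most $2D+1$ of its vertices are assigned to any one terminal.

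Call a terminal unusable if it is $q$, or the base dock, or if its foot comes within $10^4$ of $B$, of $b'$, or of the foot now in use. Only $O(1)$ terminals are unusable. So either the route ends within $O(D)$ steps of the current point of attachment, or a vertex between $D+1$ and $O(D)$ steps ahead has a usable terminal.

In the second case, take a shortest path from that vertex to its terminal, and keep the part after its last visit to the route. This \defn{leg} leaves the route ahead of the current point of attachment, again because the route is shortest. Advance to the leg, and build it and its foot. Then take down the old foot and leg, returning their modules to the rear. The initial attachment at $b'$ is released when the rear arrives there, by reversing item~2 of Lemma~\ref{lem:wire}.

Each round needs only $O(D)$ modules, and the wire is attached to $S$ throughout.
\end{proof}

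A set is \defn{$\kappa$-sparse above level $t$} if it has at most $\kappa\rho$ cells in every cube of radius $\rho$, where $1\le\rho\le L$, whose cells all have level at least $t+\rho$. Sparsity provides a supported path.

\begin{lemma}\label{lem:route}
Suppose that $O\setminus B$ is $\kappa$-sparse above level $f(p)$. Then $G$ has a vertex $q_0\in Q(p,0.6R_1)$, of level at least $f(p)+R_1$ and at distance at least $s/2$ from $O$, with the following property. If $q$ is within distance $L$ of $q_0$ in $G$, then a supported path joins the base dock to $q$.
\end{lemma}
\begin{proof}
In this proof, hidden constants are absolute. Note that $|O|\le2N$.

\emph{A clear ray.} Choose a unit vector $\theta$ uniformly among those with $f(\theta)\ge4$, and consider the ray $\{p+t\theta:t\ge R_1/2\}$. An obstacle at distance about $t$ from $p$ comes within $s$ of the ray with probability $O(s^2/t^2)$.

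For $R_1/4\le t\le L$, the obstacles at distance between $t$ and $2t$ that can do so have level at least $f(p)+3t$. By sparsity there are $O(\kappa t)$ of them. Sum over dyadic $t$, and add the obstacles beyond distance $L$. The total probability is
\[
O(\kappa s^2/R_1)+O(s^2N/L^2)=O(\kappa s^2/R_1+s^2/M^2)<1 .
\]
Fix a ray that stays at distance $s$ from $O$. A path of $G$ follows it closely, and we let $q_0$ be the start of this path.

\emph{Support along the ray.} Points with $t\le1000L$ are supported by $q$. Let $w$ be a later point whose distance $d$ from $O$ is at most $10L$. If a cell of $Q(w,s/10)$ is not generic, then its nearest obstacle is within $O(s)$ of one of the $26$ points at distance $d$ from $w$ in special directions.

These points are far above level $f(p)$, so by sparsity there are $O(\kappa s)$ such obstacles. Each of them accounts for $O(s)$ non-generic cells of the cube. The cube has $\Omega(s^3)$ cells, so one is generic. By Lemma~\ref{lem:foot}, the vertices near $w$ are supported.

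\emph{Support in open space.} Partition space into cubes of side $L$, called sectors. A sector is \defn{clear} if the $5\times5\times5$ array of sectors around it misses $O$. The sectors that are not clear form a finite connected set. A clear sector adjacent to this set is a \defn{shore} sector.

Each obstacle accounts for $O(L)$ non-generic cells of a shore sector. Since $O(NL)<L^3$, the sector contains a generic cell. That cell is within $10L$ of $O$, so all vertices in the sector and in its $26$ neighbors are supported. By Lemma~\ref{lem:boundary}, supported paths connect all shore sectors of any one component of clear sectors.

From the base dock, $O(L)$ steps in direction $-e_1$ lead to a shore sector of the unbounded component. Now follow the ray inward from infinity. We may assume that it avoids the edges of the sectors. In sectors that are not clear, it is within $10L$ of $O$ and hence supported. We bypass each maximal run of clear sectors along the shore of its component. This leads to $q_0$, and from there to $q$.
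\end{proof}

\subsection{Changing a Small Region}

We first show that a region with free space above it can be made solid. A \defn{row} $(y,z)$ is the line of cells with these two coordinates fixed. Its top is its end of highest level.

\begin{lemma}\label{lem:fill}
There are constants $A\equiv10\pmod{20}$ and $R=10A$, and a set $P$ with $Q(0,2a)\subseteq P\subseteq Q(0,R)$, such that the following holds. Suppose that $S$ has no module of level at least $60a$ in $Q(0,R+a)$. Suppose that a wire, attached to $S$ outside $Q(0,R)$, enters this cube in direction $-e_1$ along the row $(-A,-A)$. Then modules supplied along the wire can turn $S$ into $S\cup P$ by $2$-accessible slides.
\end{lemma}
\begin{proof}
Let $t_0=60a$ and $t_1=t_0+20$. For $-14a\le t\le t_0$, put $A_t=2a+20(t+14a)$, and choose $A\ge A_{t_0}+400$. The set $P$ has two parts. The \defn{slab} consists of the cells with $t_0<f\le t_1$ and $|y|,|z|\le A$. Below it, $P$ has the cells of each such level $t$ with $|y|,|z|\le A_t$.

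Unless we say otherwise, slides have orientation $(+,+,+)$. Every cube that we use can leave through the empty space above the slab and then follow the wire, so we only check looseness.

\emph{Climbing.} A module beside a row, on its $+y$ or $+z$ side, can slide up along it and make a corner slide onto its top. We call that row a \defn{rail}. The module is then beside the rows with the next smaller $y$ or $z$, which reach three cells further. By repeating this, it climbs to the wire. In reverse, modules descend from the wire.

\emph{The slab.} Extend the wire to level $t_0+1$, and add the other rows in lexicographic order. Modules descend along an earlier neighboring row and fill levels $t_0+4,\dots,t_1$ of the new row. The three lowest cells are filled by sliding down the $+y$ side of the new row and around its end, with orientation $(-,+,+)$. These cubes meet only the new row and later rows, at levels at least $t_0$.

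\emph{One more cell.} We fill the rest of $P$ in order of decreasing level. Translate the next empty cell to the origin, and let $t_1\ge20$ now denote the translated top level. By the choice of $A_t$, every cell with $1\le f\le t_1$, $x\ge-2$ and $y,z\ge-1$ is occupied. Let $x_0=0$ if $(-1,0,0)$ is occupied, and $x_0=-1$ otherwise.

We dig out the cells with $x\ge x_0$ from all rows $(y,z)\ne(0,0)$ with $y,z\ge0$. Rows are taken in order of decreasing $y+z$, each from the top. If $y+z\ge2$, an intact neighboring row with smaller $y+z$ serves as a rail. In row $(1,0)$, the modules with $x\ge1$ use the rail $(1,-1)$. The one or two others first slide to $(x_0,2,0)$ and then use the rail $(2,-1)$. They get there along the plane $x=x_0-1$, or by a corner slide around $(-1,1,0)$. Row $(0,1)$ is symmetric.

Case 1: $x_0=-1$. Bring a module down the rail $(1,-1)$ to $(1,1,0)$. It makes a corner slide around $(1,0,0)$ into the origin, with orientation $(-,+,+)$.

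Case 2: $x_0=0$.
\begin{enumerate}
\item For $x=1,2,3$ in turn, move $(x,0,0)$ around $(x+1,0,0)$ to $(x+1,1,0)$, with orientation $(-,+,+)$. It leaves by the rail $(1,-1)$.
\item Remove the rest of row $(0,0)$ above the origin, from the top, by the rail $(-1,0)$.
\item Bring a module down the rail $(2,-1)$ to $(0,2,0)$, and slide it along the plane $x=-1$ into the origin.
\item For $x=1,2,3$, bring a module in the same way to $(0,1,0)$. It slides to $(x-1,1,0)$ and turns around $(x-1,0,0)$ into $(x,0,0)$.
\item Reverse step~2.
\end{enumerate}

In both cases we then reverse the digging, whose cubes avoid row $(0,0)$.

\emph{Connectivity.} The dug region has a back wall $\{x=x_0-1;\ y,z\ge0\}$ and two side walls $\{y=-1;\ x\ge x_0,\,z\ge0\}$ and $\{z=-1;\ x\ge x_0,\,y\ge0\}$. In each wall, the cells of levels $1$ to $t_1$ are connected. The cells $(x_0-1,-1,2)$ and $(x_0-1,2,-1)$ join the three walls into one connected set $E$. It suffices to show that every remaining module next to a removed cell is connected to $E$.

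A partly dug row other than $(0,0)$ is attached to the back wall. A module in row $(0,0)$ is connected along that row either to a cell with $x\ge4$, which touches $E$, or to the module $(-1,0,0)$, which also touches $E$. A wall module $u$ of level at most $0$ next to a removed cell must be in a side wall, say $y=-1$. Then $u+e_3$ has the same level as the removed cell $u+e_2$, so $u+e_3\in E$.
\end{proof}

We now allow thin wires above the work site. Partition space into \defn{blocks} of side $a$, centered at the points of $a\Z^3$. The \defn{link} from a center $o$ to $o+ae_i$ is the path that moves by
\[
2\sigma e_i,\quad \sigma e_{i+1},\quad \sigma e_i,\quad -\sigma e_{i+1},\quad 2\sigma e_i
\]
in turn, with indices modulo $3$. It lies in the two blocks, and different links meet only at centers. A \defn{frame} is a union of centers and links.

\begin{lemma}\label{lem:local}
Let $p$ be a center, and let $S$ and $S'$ be configurations that agree outside $Q(p,2a)$. Suppose that each is $\kappa$-sparse above level $f(p)$, and coincides with a frame on the cells of $Q(p,R_1)$ of level at least $f(p)+9a$. Then $S$ and $S'$ are equivalent, using $O(L)$ spare modules.
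\end{lemma}
\begin{proof}
Assume $S\ne S'$, so both have a module in $Q(p,2a+1)$. Measure levels from $f(p)$.

Consider the axis-parallel lines whose two fixed coordinates are $\sigma/2\bmod\sigma$. They stay at distance $\sigma/2$ from every frame. In $Q(p,0.9R_1)$, at levels at least $10a$, they therefore form a connected network in $G$. This remains true if we reserve $Q(p,R)$ and go around it. The vertex $q_0$ of Lemma~\ref{lem:route} is within $O(\sigma)$ steps of this network, and so is each target $q$ below. Thus Lemma~\ref{lem:crawl} brings a wire to $q$.

When a job is done, we withdraw the wire by reversing the trip for the new configuration. This is valid because we include the old and new configurations in $O$, so both trips end with the same wire.

\emph{Adding or removing a link.} Suppose that the link lies well inside $B$, at levels at least $30a$, and that its endpoint $o$ has another link. Let $u$ be the midpoint of a piece of length $\sigma$ of that other link. Name the axes so that $e_3$ points along the piece, in the direction that leads to $o$. The cell $u+(\sigma/10,\sigma/20,0)$ is generic. Take its dock as $q$, and build its foot.

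A module slides along the end of the foot from $u+(1,1,1)$ to $u+(1,0,1)$. There it touches the frame, and Lemma~\ref{lem:wire} lets it help build the new link. If both endpoints are already present, we make one trip for each and close the link at a bend. By reversal, we can remove a link that lies on a cycle, or a link together with a leaf at its end.

\emph{Clearing the site.} Let $V_0$ be the set of centers in $Q(p,R+3a)$ of level at least $50a$. Let $V_1$ be the set of other centers at $L_\infty$-distance $a$ from $V_0$. By Lemma~\ref{lem:boundary}, the links within $V_1$ connect it.

If some center of $V_0$ is occupied, then so is one of $V_1$, and we add all links within $V_1$. Since $V_1$ is now connected and surrounds $V_0$, we can remove all links and centers at $V_0$: first links on cycles, then leaves. These operations take place outside $Q(p,2a)$, and we apply the same ones to $S$ and $S'$. Call the results $S_1$ and $S_1'$.

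\emph{Filling.} Reserve $Q(p,R)$. In coordinates relative to $p$, follow the private row $(-A,-A)$ to $x=R+2010$, and then take $10$ steps along each of $e_2$ and $e_3$. Let $q$ be the vertex reached, and continue the wire from $q$ back along this path into the cube. Lemma~\ref{lem:fill} turns $S_1$ and $S_1'$ into the same configuration, because $p+P$ contains all cells where they differ. Run one process forward and the other backward.
\end{proof}

\subsection{Finding a Module to Save}

\begin{lemma}\label{lem:gain}
If $|T|\ge2$, there are a cell $c$, a radius $1\le r\le L$, and a polycube $T'$ such that:
\begin{enumerate}
\item $|T'|<|T|$, $b\in T'$, and $T'$ lies in the half-space $x\ge b_x$;
\item $T$ and $T'$ agree outside $Q(c,2r)$; and
\item $T\cup T'$ is $O(\lambda)$-sparse above level $t^*=f(c)-50r$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cube $Q(c,r)$ with integer radius $1\le r\le L$ is \defn{heavy} if it contains more than $\lambda r$ modules of $T$. The candidates are the heavy cubes, and the cubes $Q(c,1)$ such that $c\in T\setminus\{b\}$ and $T\setminus\{c\}$ is connected. A spanning tree has at least two leaves, so a candidate exists. Choose one that maximizes $f(c)-100r$. Then no cube $Q(w,\rho)$ is heavy if
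\begin{equation}\label{eq:light}
\rho<r/2+(f(w)-t^*)/100 .
\end{equation}
A cube of radius $\rho\ge100$ at levels at least $t^*+\rho$ is covered by $O(1)$ such cubes of radius $\lfloor\rho/100\rfloor$. Hence $T$ is $O(\lambda)$-sparse above $t^*$. If the candidate is of the second kind, take $T'=T\setminus\{c\}$.

Otherwise $\lambda r<(2r+1)^3$, so $\sqrt\lambda<6r$. The cube $Q(c,2r)$ lies above level $t^*$ and is covered by $7^3$ cubes of radius $\lfloor r/3\rfloor$ centered in it. By~\eqref{eq:light}, it has at most $115\lambda r$ modules. So for some $r<r'\le2r$, the surface layer of $Q(c,r')$ has at most $115\lambda$ modules.

Let $W$ consist of the twelve edges of $Q(c,r')$, of $\lceil\sqrt\lambda\rceil$ evenly spaced parallel segments across each face, and of a straight segment from each surface module to the nearest of these. If $b$ lies in the cube, join it to $W$ by two more segments. Finally, replace each coordinate $x$ in $W$ by $\max(x,b_x)$.

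The set $W$ is connected, lies in $Q(c,r')$, and contains the surface modules. Its size is $O(r\sqrt\lambda+\lambda)=O(r\sqrt\lambda)$, with an absolute constant, and this is less than $\lambda r$ for large $\lambda$. So $T'=(T\setminus Q(c,r'))\cup W$ is connected and smaller than $T$. Since $W$ is a union of $O(\lambda)$ segments, item~3 holds.
\end{proof}

\subsection{Scheduling the Changes}

\begin{lemma}\label{lem:phase}
Let $S$ and $S'$ be the polycubes $T$ and $T'$ of Lemma~\ref{lem:gain}, each with the stub. Then $S$ and $S'$ are equivalent, using $O(L)$ spare modules.
\end{lemma}
\begin{proof}
A block is \defn{active} if it meets $S\cup S'$. A block \defn{needs} every active block whose center is higher than its own and within $L_\infty$-distance $2R_1$. The \defn{seeds} are the blocks in which $S$ and $S'$ differ, together with their active neighbors. Let $\mathcal A$ consist of the seeds and all blocks reachable from them by chains of needs.

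Levels decrease along the stub as we move away from $b$, so $\mathcal A$ stays in the half-space $x\ge b_x-3R_1$. Seeds lie within $2r+2a$ of $c$. Each step in a chain moves at most $2R_1$ and gains at least $a$ in level. So, with $\varepsilon=a/(2R_1)$, every cell of a block of $\mathcal A$ at distance $t$ from $c$ has level at least
\begin{equation}\label{eq:cone}
t^*+\varepsilon t-O(a).
\end{equation}

\emph{Soft forms.} For $\mathcal P\subseteq\mathcal A$, call a block of $\mathcal P$ \defn{live} if it meets $S$. The \defn{soft form} $S[\mathcal P]$ is obtained from $S$ by two replacements.
\begin{itemize}
\item A live block adjacent to a nonempty block outside $\mathcal P$ becomes solid.
\item Every other live block holds only its center and its part of the links to adjacent live blocks.
\end{itemize}
This set is connected, because a path of $S$ enters and leaves $\mathcal P$ only through solid blocks, and adjacent live blocks are linked.

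Suppose that we add a block of $\mathcal A$ with center $p$ to $\mathcal P$, or remove it, while all blocks that it needs are in $\mathcal P$. We claim that Lemma~\ref{lem:local} applies. The soft form changes only in $Q(p,2a)$. A block that meets $Q(p,R_1)$ at level at least $f(p)+9a$ is higher than $p$, and so are its neighbors. It is therefore empty, or live and not solid, which gives the frame condition.

For sparsity, note that the soft form lies in active blocks and that $f(p)\ge t^*-O(a)$. By Lemma~\ref{lem:gain}, a cube of radius $\rho\le L$ at levels at least $f(p)+\rho$ meets $O(\rho)$ active blocks. The constant depends only on $a$ and $\lambda$, and this determines $\kappa$.

\emph{Keeping $\mathcal P$ small.} By averaging, there is a $j$ for which only $O(N/L)=O(L)$ active blocks have a center coordinate in $[j,j+2R_1]$ modulo $L$. Call them \defn{wall} blocks. The remaining blocks fall into \defn{rooms}, which are cubes of side less than $L$. No block in a room needs a block in another room.

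Each room contains $O(L)$ blocks of $\mathcal A$. Indeed, for $t\le L$, sparsity and~\eqref{eq:cone} show that $O(t)$ blocks of $\mathcal A$ are at distance between $t$ and $2t$ from $c$. These bounds sum to $O(L)$ over dyadic $t$. The blocks of the room farther than $L$ from $c$ are covered by $O(1)$ cubes of radius $\varepsilon L/100$, and sparsity applies to each.

Start with $\mathcal P=\emptyset$, and take the wall blocks of $\mathcal A$ in order of decreasing level. For each one, do the following.
\begin{enumerate}
\item Add, in order of decreasing level, all blocks reachable from it by chains that stay in rooms. These lie in at most eight rooms.
\item Add the wall block.
\item Remove the blocks of step~1 in reverse order.
\end{enumerate}
Finally, add the remaining seeds and all blocks reachable from seeds by chains that stay in rooms, again in order of decreasing level. These lie in $O(1)$ rooms. Every change is allowed, and $|\mathcal P|=O(L)$ throughout. So each soft form borrows only $O(L)$ spare modules.

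\emph{Meeting in the middle.} The final $\mathcal P$ contains the seeds and all blocks that they need. Its blocks that are not live meet $S'$ but not $S$. Declare them live one at a time, each next to a block that is already live. Such an order exists because $S'$ is connected, and Lemma~\ref{lem:local} applies to each step as before.

Now all blocks of $\mathcal P$ are live, and $S$ agrees with $S'$ outside $\mathcal P$. Hence the same procedure, started from $S'$, ends in the same configuration.
\end{proof}

After at most $n-1$ phases we have $T=\{b\}$, and all modules form a line. With $h$ extra modules, we need $h\ge CL$ for a constant $C$, where $L=O(\sqrt{n+h})$. This holds when $h$ is a large enough constant times $\sqrt n$.

A phase applies Lemma~\ref{lem:local} $O(L^2)$ times, and each application makes $O(1)$ trips. A trip takes polynomially many slides, because every supported vertex is within distance $O(L)$ of an obstacle. We have proved the following.

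\begin{theorem}\label{thm:upper}
Let $T$ be a polycube of $n$ modules. Attach a line of $O(\sqrt n)$ extra modules, pointing out of the bounding box, to any module on the boundary of that box. The result can be reconfigured into a line by polynomially many $2$-accessible slides.
\end{theorem}

\section{Impossibility with Fewer Extra Modules}
\label{sec:lower}

We build a polycube that touches its bounding box only at the tips of six towers. Each tower stands in a pit with stepped walls. The modules of a tower cannot land on these walls, and there are too few of them to reach the rim.

\subparagraph{Construction.}
Fix $k\ge2$, and let $K=Q(0,2k+20)$. For each face of $K$, use coordinates in which the center of the face is $(0,0,k)$ and $z$ points outward. The \defn{radius} of a cell is $\max(|x|,|y|)$. The \defn{pit} of the face consists of the cells with $1\le z\le k$ and radius at most $z$. Its \defn{tower} consists of the cells $(0,0,z)$ with $1\le z\le k+3$, and $(0,0,1)$ is its \defn{root}.

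The \defn{body} is $K$ without the six pits. Place modules in all cells of the body that are within $L_\infty$-distance $2$ of its complement. They form a connected crust of $O(k^2)$ modules. The cells at distance $1$ form the \defn{outer layer}.

At each corner of $K$, use coordinates in which the corner is the origin and $K$ lies in the nonnegative orthant. Add the \defn{hook}
\[
(0,0,0)\to(-2,0,0)\to(-2,4,0)\to(-2,4,4)\to(0,4,4),
\]
and delete the five modules of the crust adjacent to its tip $(0,4,4)$. The hook is then a dangling path.

Let $F$ consist of the crust and the hooks, and let $T$ be $F$ together with the towers. The towers project further from $K$ than the hooks do. So extra modules outside the bounding box can touch $T$ only at the tips of towers.

\begin{lemma}\label{lem:rigid}
Every $2$-cube that meets the outer layer contains at least two modules of $F$.
\end{lemma}
\begin{proof}
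Consider first the $3\times3$ patch of a face around the tip of a hook. Its center and corners are occupied, as are the cells of the face around it. So every $2\times2$ square of the face that meets the patch contains two modules.

Every other cell of the outer layer is a module with two opposite neighbors in $F$, and any $2$-cube containing it contains one of these. On the faces and edges of $K$, the neighbors can be taken along the face or edge. At a corner they are $(\pm1,0,0)$. For a cell $(x,y,z)$ next to a pit, with $|x|\ge|y|$, they are $(x,y\pm1,z)$.
\end{proof}

A $2$-cube coming from infinity must meet the outer layer before it meets any deeper cell. Thus, as long as $F$ is in place, the cube of a $2$-accessible slide never meets the body.

\begin{lemma}\label{lem:stuck}
With at most $k-2$ extra modules outside the bounding box, no sequence of $2$-accessible slides moves a module of $F$.
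\end{lemma}
\begin{proof}
We maintain the following invariant. The set $F$ is in place. The other modules lie outside the body and form six separate connected groups, each of size between $2$ and $2k+1$. Each group contains one root, and the root is its only module adjacent to $F$. This holds initially.

A path outside the body from a root to a cell of radius $k+1$ must rise to height $k+1$, so it has at least $2k+2$ cells. Hence every group stays at radius at most $k$, in or above its own pit. In particular, no group touches a hook or another group.

Consider the next slide. No module in the body can move, by Lemma~\ref{lem:rigid}. Each hook module outside the body separates the tip of its hook from the rest, and each root separates its group from $F$. So the moving module belongs to a group and is not its root. It starts in a cell not adjacent to $F$.

We claim that it ends next to another module $m$ of its group. For a corner slide, take the module around which it turns. For a straight slide, the first supporting module is in the group. So is the second, unless the two are the root and $(0,0,0)$, and in that case the slide would end in the body. The group therefore stays connected and keeps its size.

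Suppose that the slide ends in a cell $c$ adjacent to $F$. Then $c$ lies on the side of the pit, and by symmetry $c=(z,y,z)$ with $|y|\le z\le k$. Both $c+e_1$ and $c-e_3$ belong to $F$. So the $2$-cube around $c$ contains $c-e_1$ and $c+e_3$, and these cells are empty. Hence $m=c\pm e_2$. But then $m$ also lies on the side of the pit. It is adjacent to $F$ and is not the root, which contradicts the invariant. So the invariant persists.
\end{proof}

For any large $n$, take $k=\Theta(\sqrt n)$ with $|T|\le n$. Pad $T$ to exactly $n$ modules by thickening the crust from the inside, leaving the deleted cells empty. Neither lemma is affected. Together with Theorem~\ref{thm:upper}, this gives our main result.

\begin{theorem}
In the worst case, $\Theta(\sqrt n)$ extra modules supplied from outside the bounding box are necessary and sufficient to reconfigure a polycube of $n$ modules into a line by $2$-accessible slides.
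\end{theorem}

Accessibility was used only to keep the inside of the crust from moving. If we fill the whole body, apart from the deleted cells, then every $2$-cube that meets it contains two modules of $F$. Lemma~\ref{lem:stuck} then holds for all $2$-loose slides, with $n=\Theta(k^3)$.

\begin{corollary}
For infinitely many $n$, some polycube of $n$ modules needs $\Omega(n^{1/3})$ extra modules from outside its bounding box to reach a line by $2$-loose slides. In particular, $2$-loose sliding without extra modules is not universal.
\end{corollary}

\section{Open Problems}

The main remaining question concerns extra modules that may be planted anywhere, including inside the bounding box. Theorem~\ref{thm:upper} still gives $O(\sqrt n)$, but our lower bound does not apply, and we have not determined whether a constant number suffices in that setting.

Our algorithm has very large constants, and we have shown only that its number of slides is polynomial. Can $O(\sqrt n)$ extra modules be combined with $O(n^2)$ slides? For $2$-loose slides without accessibility, there is also a gap between $\Omega(n^{1/3})$ and $O(\sqrt n)$ extra modules.

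\end{document}
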